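\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\e}{\mathbf{E}}

\begin{document}

\title[Finite trees in the stationary Eden model]{A short proof that the trees of the stationary Eden model are finite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Antunovi\'c and Procaccia proved that in directed and undirected first passage
percolation on $G\times\BZ_+$, with $G$ an infinite Cayley graph, the geodesics
to the base form a forest of almost surely finite trees. We give a short proof
which covers both models and all base graphs at once. It resamples a bounded
number of edges between two consecutive levels, and needs no blocking
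construction.
\end{abstract}

\maketitle

\section{Introduction}

The Eden model \cite{eden} grows a cluster by repeatedly adding a uniformly
chosen boundary edge. Following Richardson \cite{richardson}, it is usually
studied as first passage percolation with exponential weights. In its
stationary version a cluster starts from every vertex of an infinite base
graph, and the clusters compete for the space above it. The first question is
whether any of them grows forever.

Let $G$ be the Cayley graph of an infinite group with respect to a finite
generating set. We consider two graphs on the vertex set $G\times\BZ_+$.
\begin{itemize}
\item The directed graph $\widehat G$ has an edge from $(y,n+1)$ to $(z,n)$
whenever $y$ and $z$ are neighbors in $G$ and $n\ge0$.
\item The undirected graph $\overline G$ has a vertical edge between $(y,n)$
and $(y,n+1)$ for $n\ge0$, and a horizontal edge between $(y,n)$ and $(z,n)$
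whenever $y$ and $z$ are neighbors in $G$ and $n\ge1$.
\end{itemize}
We call $G_n=G\times\{n\}$ level $n$, and identify $G_0$ with $G$. The edges
carry independent weights $\omega(e)$ with a common non-atomic law $\mu$ on
$[0,\infty)$. The weight $\lambda(\gamma)$ of a path $\gamma$ is the sum of the
weights of its edges; paths in $\widehat G$ follow the orientation. Almost
surely each vertex $v$ has a unique lightest path $\gamma(v)$ to $G_0$, its
geodesic. The geodesics ending at $x\in G$ form a tree, whose vertex set is
denoted by $\widehat T(x)$ or $\overline T(x)$ according to the model.

\begin{theorem}[Antunovi\'c and Procaccia \cite{AP}]\label{thm:main}
Let $\mu$ be a non-atomic probability measure on $[0,\infty)$ with finite mean.
Then for every $x\in G$,
\[
\p[|\widehat T(x)|<\infty]=1\quad\text{and}\quad\p[|\overline T(x)|<\infty]=1.
\]
\end{theorem}

The undirected case with $G=\BZ^d$ and exponential weights is due to Deijfen
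and H\"aggstr\"om \cite[Proposition 4.1]{DH}. They show that a tree has on
average one vertex per level, that a thin tree dies at the next level with
probability bounded below, and conclude by L\'evy's zero--one law. The second
step uses very heavy edges. To allow bounded weights, the proof in \cite{AP}
kills the tree over many levels, inside regions with a heavy interior and a
light boundary. These regions are built separately for the two models, and the
directed one calls for a covering by balls at several scales.

Our proof does not try to kill the tree. We measure its \emph{lead}: the extra
time that a high vertex of the tree would need to reach the base if it had to
avoid the lower half of the tree. Since the tree is thin, the lead has a finite
lower limit $X$. Adding $\delta$ to the few edges through which the tree leaves
level $k$ reduces $X$ by at least $\delta$, however large $k$ is. But a finite
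random variable is almost determined by the first $k$ levels when $k$ is large.
Any $\delta>0$ gives a contradiction, so bounded weights cause no difficulty.

Several ingredients are borrowed. The level count, the restriction to the first
$k$ levels and the use of martingale convergence come from \cite{DH}. Mass
transport \cite{BLPS} and the monotonicity of the expected passage time are
used for this problem in \cite{AP}. Resampling edges is a standard tool in
first passage percolation, see \cite{vdBK}, and Brito, Damron and Hanson
\cite{BDH} raise weights to sever thin components of geodesic graphs in
$\BZ^d$. The lead is a relative of the Busemann functions used by Hoffman
\cite{hoffman}. What we add is the variable $X$ and Lemma \ref{lemma:raise},
which together replace the blocking constructions.

Section \ref{sec:prelim} proves the standard facts that we need, and Section
\ref{sec:general} proves the theorem.

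\section{Notation and preliminary results}\label{sec:prelim}

\subsection{Notation}
Everything below applies to both models, so we drop hats and bars. Let $o$ be
the identity of the group. Left multiplication, $g(y,n)=(gy,n)$, preserves the
graph and the law of the weights, so it suffices to study $T=T(o)$. Let $m$ be
the mean of $\mu$, let $\Delta$ be the maximal degree of the graph, and let
$D(v)=\lambda(\gamma(v))$ be the passage time from $v$ to $G_0$. Paths need not
be self-avoiding.

Let $\Lambda_k$ be the subgraph induced by the levels $0,\dots,k$, and let
$\CF_k$ be the $\sigma$-algebra generated by the weights of its edges. Let
$S_k$ be the set of $v\in G_k$ whose lightest path to $G_0$ \emph{within}
$\Lambda_k$ ends at $o$. This set is $\CF_k$-measurable.

\subsection{Geodesics and level sizes}
We first recall why lightest paths exist. Choose $\epsilon>0$ so that
$a=\mu[0,\epsilon]$ satisfies $2\Delta\sqrt a<1$. If a path with $\ell$ edges
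weighs less than $\epsilon\ell/2$, then at least half of its edges weigh at
most $\epsilon$. So the probability that such a self-avoiding path starts at a
given vertex is at most $(2\Delta\sqrt a)^\ell$. By Borel--Cantelli, only
finitely many self-avoiding paths from a vertex have weight below any given
bound. Ties and zero weights have probability zero. Hence lightest paths to
$G_0$ almost surely exist and are unique, in the whole graph and in each
$\Lambda_k$.

If $u$ lies on $\gamma(v)$, then $\gamma(u)$ is the final part of $\gamma(v)$.
Therefore
\begin{equation}\label{eq:disjoint}
\gamma(v)\text{ lies in }T\text{ if }v\in T,\qquad
\gamma(v)\text{ avoids }T\text{ if }v\notin T.
\end{equation}

\begin{lemma}[Mass transport]\label{lemma:transport}
Let $f(v)=f(v,\omega)\ge0$ be measurable, with $f(gv,g\omega)=f(v,\omega)$ for
all $g\in G$. Then
\[
\e\sum_{v\in T\cap G_n}f(v)=\e f(o,n),
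\]
and the same holds with $S_n$ in place of $T\cap G_n$. In particular
$\e|T\cap G_n|=\e|S_n|=1$.
\end{lemma}

\begin{proof}
Let $r(v)\in G$ be the endpoint of $\gamma(v)$. Translating by $y^{-1}$ gives
\[
\e[f(y,n);\,r(y,n)=o]=\e[f(o,n);\,r(o,n)=y^{-1}].
\]
Sum over $y\in G$. For $S_n$, use lightest paths within $\Lambda_n$.
\end{proof}

Call $\omega$ \emph{regular} if the lightest paths above exist and are unique,
and every $T\cap G_n$ is finite. Almost every $\omega$ is regular. For regular
$\omega$, an infinite $T$ has unbounded height, so by \eqref{eq:disjoint} it
meets every level.

\begin{lemma}\label{lemma:mean}
The expectation $\e D(y,n)$ is finite, independent of $y$, and non-decreasing
in $n$.
\end{lemma}

\begin{proof}
Translation invariance removes the dependence on $y$. There is a path with $n$
edges from $(y,n)$ to $G_0$, so $\e D(y,n)\le nm$. Finally, $D(y,n+1)$ is at
least the minimal weight of a path from $(y,n+1)$ stopped at its first visit to
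$G_1$, and this minimum has the law of $D(y,n)$.
\end{proof}

\section{General base graphs}\label{sec:general}

For $v\in G_n$, call a path from $v$ to $G_0$ a \emph{detour} if it contains no
vertex of $T$ on the levels $j\le n/2$. Let $D^*(v)\in[D(v),\infty]$ be the
infimum of the weights of the detours from $v$. Define the lead at level $n$
and its lower limit by
\[
Y_n=\max_{v\in T\cap G_n}\bigl(D^*(v)-D(v)\bigr),\qquad
X=\liminf_{n\to\infty}Y_n,
\]
with $Y_n=-1$ if $T\cap G_n$ is empty.

\begin{lemma}\label{lemma:finite}
Almost surely $X<\infty$.
\end{lemma}

\begin{proof}
Fix a positive integer $M$. Since $G$ is infinite, there are $z_1,\dots,z_M\in
G$ with $z_i$ at distance $2i$ from $o$. For $n>4M$ and $v=(y,n)$, put
$v_i=(yz_i,n-2M)$. There is a path $\pi_i(v)$ from $v$ to $v_i$ which has at
most $4M$ edges and stays on the levels $j\ge n-2M>n/2$. In $\overline G$, take
$2i$ horizontal steps and then descend. In $\widehat G$, lift a walk of length
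$2M$ from $y$ to $yz_i$, obtained from a shortest one by going back and forth
along an edge. We choose these paths for $y=o$ and translate them. Set
\[
f(v)=\sum_{i=1}^M\bigl(\lambda(\pi_i(v))+D(v_i)-D(v)\bigr).
\]
Each summand is non-negative by the triangle inequality, and $\e f(v)\le4M^2m$
by Lemma \ref{lemma:mean}.

Suppose that $|T\cap G_{n-2M}|<M$. Then for every $v\in G_n$ some $v_i$ lies
outside $T$. By \eqref{eq:disjoint}, $\pi_i(v)$ followed by $\gamma(v_i)$ is a
detour, so $D^*(v)-D(v)\le f(v)$. Hence, for $K>0$, Markov's inequality and
Lemma \ref{lemma:transport} give
\begin{equation}\label{eq:tight}
\begin{aligned}
\p[Y_n>K]&\le\p[|T\cap G_{n-2M}|\ge M]+\e\bigl|\{v\in T\cap G_n:f(v)>K\}\bigr|\\
&\le\frac1M+\p[f(o,n)>K]\le\frac1M+\frac{4M^2m}{K}.
\end{aligned}
\end{equation}
By Fatou's lemma the last bound also holds for $\p[X>K]$. Let $K\to\infty$ and
then $M\to\infty$.
\end{proof}

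For $k\ge1$ let $E_k$ be the set of edges between $S_k$ and $G_{k+1}$, and let
$B_k\subset E_k$ consist of those whose lower endpoint is in $T$. The next
lemma is deterministic.

\begin{lemma}\label{lemma:raise}
Let $\omega$ and $\omega'$ be regular, with $T(\omega)$ infinite, and let
$0<\delta\le1$. Suppose that $\omega'\ge\omega+\delta$ on $B_k(\omega)$ and
that $\omega'=\omega$ on all other edges. Then $X(\omega')\le
X(\omega)-\delta$.
\end{lemma}

\begin{proof}
Primes refer to $\omega'$, and unprimed objects to $\omega$. If $w\notin T$,
then $\gamma(w)$ avoids $T$, and so uses no edge of $B_k$. It keeps its weight
while no path gets lighter, so it is still the geodesic of $w$. Thus
$T'\subset T$. Now let $n\ge2k$ and $v\in T'\cap G_n$.

A detour from $v$ for $\omega$ is also a detour for $\omega'$, because
$T'\subset T$. It avoids $T\cap G_k$, so it uses no edge of $B_k$ and keeps its
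weight. Therefore $(D^*)'(v)\le D^*(v)$.

On the other hand, consider the last step of $\gamma'(v)$ from level $k+1$ to
level $k$, and let $u\in G_k$ be its endpoint. Then $u\in T'\subset T$. The
rest of $\gamma'(v)$ is the $\omega'$-geodesic of $u$; it stays in $\Lambda_k$
and ends at $o$. Since $\omega'=\omega$ on $\Lambda_k$, this shows that $u\in
S_k$. So the step uses an edge of $B_k$, and
\[
D'(v)=\lambda'(\gamma'(v))\ge\lambda(\gamma'(v))+\delta\ge D(v)+\delta.
\]

The two bounds give $Y_n'\le Y_n-\delta$ if $T'\cap G_n$ is non-empty. If it is
empty the same inequality holds, since then $Y_n'=-1$, while $Y_n\ge0$ because
$T$ meets every level. Let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $p=\p[|T|=\infty]>0$, and put $\eta=p/(4\Delta)$. As $\mu$ has no
atoms, there is $\beta$ with $\mu(\beta,\infty)=\eta$. Choose $0<\delta\le1$ so
that $q=\mu[\beta+\delta,\infty)>0$. Consider the event
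\[
A_k=\bigl\{|T|=\infty,\ |E_k|\le1/\eta,\ \omega(e)\le\beta\text{ for all }e\in E_k\bigr\}.
\]
By Lemma \ref{lemma:transport}, $\e|E_k|\le\Delta$. The set $E_k$ is
$\CF_k$-measurable and contains no edge of $\Lambda_k$, so given $\CF_k$ its
weights have law $\mu$. Hence the second and third conditions in $A_k$ each
fail with probability at most $\Delta\eta=p/4$, and $\p[A_k]\ge p/2$.

Toss an independent fair coin for each edge of $E_k$, and on heads replace its
weight by a fresh independent sample from $\mu$. Call the resulting
configuration $\omega^k$. Given $\CF_k$ and the coins, we have resampled a
fixed set of edges outside $\Lambda_k$. Thus $\omega^k$ has the same law as
$\omega$, and agrees with $\omega$ on $\Lambda_k$. In particular it is almost
surely regular.

Given $\omega\in A_k$, with probability $2^{-|E_k|}q^{|B_k|}\ge(q/2)^{1/\eta}$
the coins show heads exactly on $B_k$ and all the fresh weights are at least
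$\beta+\delta$. Lemma \ref{lemma:raise} then applies, so
\begin{equation}\label{eq:lower}
\p[X(\omega^k)\le X(\omega)-\delta]\ge\frac p2\Bigl(\frac q2\Bigr)^{1/\eta}
\quad\text{for every }k\ge1.
\end{equation}

By Lemma \ref{lemma:finite}, $X$ is a real-valued random variable. So there are
$\CF_k$-measurable variables $X_k$ which converge to $X$ in probability; by
martingale convergence one may take $X_k=\tan\e[\arctan X\mid\CF_k]$. Since
$X_k(\omega^k)=X_k(\omega)$, and $\omega^k$ has the law of $\omega$,
\[
\p[|X(\omega^k)-X(\omega)|\ge\delta]\le2\,\p[|X-X_k|\ge\delta/2]\longrightarrow0
\quad\text{as }k\to\infty.
\]
This contradicts \eqref{eq:lower}.
\end{proof}

\begin{remark}
In the undirected model the assumption of finite mean can be dropped. It served
only to show, in \eqref{eq:tight}, that $\p[f(o,n)>K]\to0$ as $K\to\infty$,
uniformly in $n$. In $\overline G$ paths can be reversed, so
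$D(v_i)-D(v)\le\lambda(\pi_i(v))$ and $f(v)\le2\sum_i\lambda(\pi_i(v))$. If the
same horizontal steps are chosen for every $n$, the law of this finite sum does
not depend on $n$.
\end{remark}

\begin{thebibliography}{9}

\bibitem{AP}
T.~Antunovi\'c and E.~B. Procaccia,
\emph{Stationary Eden model on Cayley graphs},
Ann. Appl. Probab. \textbf{27} (2017), 517--549.
Our description of the proof follows the preprint
\emph{Stationary Eden model on groups}, arXiv:1410.4944.

\bibitem{BLPS}
I.~Benjamini, R.~Lyons, Y.~Peres and O.~Schramm,
\emph{Group-invariant percolation on graphs},
Geom. Funct. Anal. \textbf{9} (1999), 29--66.

\bibitem{vdBK}
J.~van den Berg and H.~Kesten,
\emph{Inequalities for the time constant in first-passage percolation},
Ann. Appl. Probab. \textbf{3} (1993), 56--80.

\bibitem{BDH}
G.~Brito, M.~Damron and J.~Hanson,
\emph{Absence of backward infinite paths for first-passage percolation in
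arbitrary dimension}, arXiv:2003.03367.

\bibitem{DH}
M.~Deijfen and O.~H\"aggstr\"om,
\emph{The two-type Richardson model with unbounded initial configurations},
Ann. Appl. Probab. \textbf{17} (2007), 1639--1656.

\bibitem{eden}
M.~Eden,
\emph{A two-dimensional growth process},
Proc. Fourth Berkeley Sympos. Math. Statist. Probab., Vol.~IV,
Univ. California Press, 1961, 223--239.

\bibitem{hoffman}
C.~Hoffman,
\emph{Coexistence for Richardson type competing spatial growth models},
Ann. Appl. Probab. \textbf{15} (2005), 739--747.

\bibitem{richardson}
D.~Richardson,
\emph{Random growth in a tessellation},
Proc. Cambridge Philos. Soc. \textbf{74} (1973), 515--528.

\end{thebibliography}

\end{document}
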